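\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\title[Symmetric tensors on Hessenberg varieties]
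{Global symmetric tensors on maximal regular semisimple Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the largest proper regular semisimple Hessenberg variety in a flag variety $G/P$ of any Lie type.
Outside a short and sharp list of exceptions, we prove that the whole algebra $H^0(X,\Sym TX)$ is Poisson commutative and finitely generated of dimension $\dim X$.
For the Hessenberg divisor in $G/B$ it is a polynomial ring, whose degrees are the heights of the positive roots other than the highest one.
The argument extends tensors to a moduli space of Higgs bundles on the projective line.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a complex simple group, $P$ a parabolic subgroup, and $s$ a regular element in the Lie algebra of a maximal torus $T\subset P$.
Following De Mari, Procesi, and Shayman \cite{DMPS}, a $P$-stable subspace $H\subset\g$ containing the Lie algebra of $P$ defines the regular semisimple Hessenberg variety
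\[
	\{gP\in G/P\mid \Ad(g^{-1})s\in H\}.
\]
It is smooth and projective, and $T$ acts on it with isolated fixed points.
Much of the interest in these varieties has come from their cohomology and its relation to chromatic quasisymmetric functions \cite{BC}.

Their complex geometry has been examined only recently.
Brosnan, Escobar, Hong, Lee, Lee, Mellit, and Sommers \cite{BEHLLMS} computed the cohomology of the tangent bundle for the Hessenberg divisor in $G/B$ and for its image in the adjoint variety, and found that these varieties usually have moduli.
Masuda, Sato, and Zeng \cite{MSZ} proved that on every connected proper regular semisimple Hessenberg variety in $\Fl(\C^n)$, all global vector fields come from $T$.

For a smooth projective variety $X$, the vector fields form the part of degree one of the graded Poisson algebra
\[
	S(X)=\bigoplus_{k\ge0}H^0(X,\Sym^kTX)=\cO(T^*X).
\]
This algebra contains the symbols of all global differential operators, and its growth decides whether $TX$ is big.
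It is hard to compute; see \cite{BL}.
For toric varieties and flag varieties it has the largest possible dimension, $2\dim X$.
For moduli spaces of bundles on a curve \cite{Hit87,Fal}, and for intersections of two quadrics \cite{BEHLV}, it is instead the algebra of Hamiltonians of a completely integrable system.

Our aim is to show that Hessenberg varieties give examples of the second kind in almost every flag variety.
Among the proper $P$-stable subspaces of $\g$ there is a largest one, and we write $X=X_P$ for its Hessenberg variety.
For $P=B$ this is the Hessenberg divisor, and in an adjoint variety it is a hyperplane section.
Its codimension can be arbitrarily large. In type A, for instance,
\[
	X_P=\{F_{a_1}\subset\dots\subset F_{a_m}\subset\C^n\mid sF_{a_1}\subseteq F_{a_m}\}.
\]
Suppose that $G/P$ is neither a compact Hermitian symmetric space nor a two-step flag variety $\Fl(k,k+1;\C^n)$.
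Theorem~\ref{thm:main} states that $S(X)$ is the integral closure of an explicit algebra, obtained from the argument shift functions of Mishchenko and Fomenko \cite{MF}.
In particular, any two global symmetric tensors Poisson commute, $TX$ is not big, and $T^*X\to\Spec S(X)$ is a Lagrangian fibration whose flows are linear on abelian varieties.
In the excluded cases $X$ is finite or $TX$ is big, so the list is sharp.
For the Hessenberg divisor, in every type except $\mathrm A_1$ and $\mathrm A_2$, the algebra $S(X)$ is a polynomial ring, and
\[
	\sum_{k\ge0}\dim H^0(X,\Sym^kTX)\,q^k=\prod_{\alpha>0,\ \alpha\ne\theta}\frac1{1-q^{\hgt\alpha}},
\]
where $\theta$ is the highest root.
The coefficient of $q$ is the number of independent vector fields found in \cite{BEHLLMS}.
We do not treat Hessenberg varieties smaller than $X_P$.

That the argument shift functions descend to $T^*X$ is elementary. The difficulty is to show that there are essentially no others.
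We embed $T^*X$ in a smooth moduli space $\M$ of parahoric Higgs bundles on $\PP^1$ with an irregular singularity.
A count of roots shows that the complement has codimension at least two, so every tensor extends to $\M$.
The coroot lattice acts on $\M$ and changes the degree of a function by an amount depending on its $T$-weight.
As degrees are nonnegative, every tensor is $T$-invariant.
A valuative argument then shows that invariant tensors are integral over the argument shift functions.

Several ingredients come from earlier work.
Removing the nonzero weights and treating the invariant part separately is the plan of \cite{MSZ}, although the weight estimate used there is specific to degree one.
Extending functions from a cotangent bundle to a Higgs moduli space goes back to Hitchin and Faltings \cite{Hit87,Fal}, and parahoric Hitchin systems are studied in \cite{BKV}.
For Iwahori level structure, $\M$ is the slope one case of the spaces of Bezrukavnikov, Boixeda Alvarez, McBreen, and Yun \cite{BBMY}, in which Hessenberg varieties occur as fixed loci.
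The relation between Hessenberg varieties and affine Springer fibers is due to Goresky, Kottwitz, and MacPherson \cite{GKM}.
The lattice action is a form of the symmetry of Hitchin fibers used by Ng\^o \cite{Ngo}.

Section~2 constructs the commuting tensors, and Section~3 introduces $\M$.
Section~4 estimates its boundary.
Section~5 excludes nonzero weights, Section~6 proves finiteness, and Section~7 contains the main theorem.

\section{Setup and shifted invariants}
Let $G$ be simple and simply connected of rank $r$, and fix $T\subset B\subset P\ne G$.
We write $\Phi$ for the root system, $\Phi^+$ for the roots of $B$, $W$ for the Weyl group, $Q^\vee$ for the coroot lattice, and $(\ ,\ )$ for a nonzero invariant form on $\g$.
Let $\n$ be the nilradical of the Lie algebra of $P$.
Choose a rational point $y_0\in\ft$ at which the simple roots of the Levi factor of $P$ vanish, the other simple roots are positive, and $\theta(y_0)=1$. Put
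\[
	\fz=\bigoplus_{\alpha(y_0)=1}\g_\alpha,\qquad
	H=\fz^\perp=\ft\oplus\bigoplus_{\alpha(y_0)>-1}\g_\alpha .
\]
The space $\fz$ is the center of $\n$ and the smallest nonzero $P$-submodule of $\g$, so $H$ is the largest proper one.
Fix a regular element $s\in\ft$ and set
\[
	X=\{gP\mid\Ad(g^{-1})s\in H\}.
\]
By \cite{DMPS} (see also \cite[Section 1]{BEHLLMS}), $X$ is a transverse zero locus, of dimension
\[
	d=\dim\n-\dim\fz=\#\{\alpha\in\Phi^+\mid\alpha(y_0)\notin\Z\},
\]
and it is connected if $\fz$ contains no simple root space.
The latter holds unless $\n$ is abelian, in which case $d=0$.

We call $G/P$ \emph{exceptional} if $\n$ is abelian, or if it is one of
\[
	(\mathrm B_n,\mathrm{OG}(n,2n+1)),\quad(\mathrm C_n,\PP^{2n-1}),\quad(\mathrm G_2,Q^5),\quad(\mathrm A_{n-1},\Fl(k,k+1;\C^n)).
\]
Apart from the last family, these are exactly the cases in which $G/P$ is isomorphic to a compact Hermitian symmetric space.
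\emph{Until the end of Section~6 we assume that $G/P$ is not exceptional.}

We will use twice that the roots outside a proper closed root subsystem span $\ft^*$; indeed, their root spaces generate a nonzero ideal of $\g$.
In particular the weights of $T$ on $T_{eP}X$ span $\ft^*$, so $T$ acts on $X$ with finite kernel.

For $gP\in X$ write $\sigma=\Ad(g^{-1})s$.
The cotangent space of $G/P$ at $gP$ is identified with $\n$.
Differentiating the equations $(\sigma,\eta)=0$, $\eta\in\fz$, identifies the conormal space of $X$ with $[\fz,\sigma]\cong\fz$.
Thus $T^*X$ consists of the pairs $(g,x)\in G\times\n$ with $\sigma\in H$, taken modulo $P$ and modulo $x\sim x+[\eta,\sigma]$.

The eigenvalues of $\ad y_0$ are at most $1$.
Hence $[\eta,x]=0$ and $[\eta,[\eta,\sigma]]=0$, and for a variable $z$ we obtain
\begin{equation}\label{eq:gauge}
	\Ad\bigl(\exp(z^{-1}\eta)\bigr)(x+z\sigma)=x+[\eta,\sigma]+z\sigma .
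\end{equation}
Let $f_1,\dots,f_r$ be basic invariant polynomials on $\g$, of degrees $d_1\le\dots\le d_r$, and expand
\begin{equation}\label{eq:F}
	f_i(x+z\sigma)=f_i(s)z^{d_i}+\sum_{j=1}^{d_i-1}F_{ij}\,z^{d_i-j}.
\end{equation}
There is no constant term because $x$ is nilpotent.
By \eqref{eq:gauge}, $F_{ij}$ is a function on $T^*X$, homogeneous of degree $j$.
We write $S=S(X)$, and $R\subset S$ for the subalgebra generated by the $F_{ij}$.

\begin{lemma}\label{lem:commute}
The algebra $R$ is Poisson commutative, and its part of degree one is $\ft$.
\end{lemma}
\begin{proof}
The coefficients of $\xi\mapsto f_i(\xi+zs)$ Poisson commute on $\g\cong\g^*$ by \cite{MF}.
So do their pullbacks to $T^*(G/P)$ under the moment map $(g,x)\mapsto\Ad(g)x$.
Now $T^*X$ is the reduction of the coisotropic subvariety $T^*(G/P)|_X$, and brackets on a reduction may be computed from arbitrary extensions.
This gives the first claim.
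For the second, $F_{i1}=(\nabla f_i(s),\Ad(g)x)$, and the gradients $\nabla f_i(s)$ form a basis of $\ft$ since $s$ is regular \cite{Kos}.
\end{proof}

\begin{example}
Let $G=\mathrm{SL}_4$, $P=B$ and $s=\operatorname{diag}(\lambda_1,\dots,\lambda_4)$.
Then $X$ is the fivefold with Hessenberg function $(3,4,4,4)$.
In terms of the nilpotent matrix $\xi=\Ad(g)x$, the algebra $R$ is generated by the functions
\[
	\xi_{ii}\qquad\text{and}\qquad\sum_{j\ne i}\frac{\xi_{ij}\xi_{ji}}{\lambda_i-\lambda_j}\qquad(1\le i\le4).
\]
We will see that $S=R$ is a polynomial ring with degrees $1,1,1,2,2$.
\end{example}

\section{Higgs bundles and the cotangent bundle}
For a rational point $y\in\ft$, give $\g_\alpha z^m$ the weight $\alpha(y)+m$ and $\ft z^m$ the weight $m$.
Let $\p_y$ and $\p_y^+$ be the parts of $\g((z))$ of nonnegative and of positive weight, and let $\bP_y\subset G((z))$ be the parahoric subgroup with Lie algebra $\p_y$.
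We drop the subscript when $y=y_0$. Thus
\begin{equation}\label{eq:pplus}
	\p^+=\n+zH+z^2\g[[z]].
\end{equation}
For $\xi\in\p_y$, the conjugate $\Ad(z^y)\xi$ involves no negative powers of $z$, so $f_i(\xi)\in\C[[z]]$. Likewise $f_i(\xi)\in z\C[[z]]$ for $\xi\in\p_y^+$.

A $\bP$-bundle is a torsor on $\PP^1$ under the group scheme which equals $G$ away from $z=0$ and is given by $\bP$ on the formal disc at $0$.
We use the following facts; see \cite{Hei} and \cite[Section 1]{HNY}.
The $\bP$-bundles form a smooth connected algebraic stack, locally of finite type.
By the Birkhoff decomposition, its points are the bundles $E_y$, indexed by the dominant points $y\in(W\ltimes Q^\vee)y_0$.
Here $E_y$ is trivial on $\PP^1\setminus\{0\}$, its automorphisms on the disc at $0$ are $\bP_y$, and its automorphism group is the connected group
\[
	\Gamma_y=G[z^{-1}]\cap\bP_y .
\]

The $\bP$-modules $\p$ and $\p^+$ attach to each $\bP$-bundle $E$ vector bundles $\ad E\supset\ad^+E$, equal away from $0$.
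Let $\M$ be the stack of triples $(E,\iota,\varphi)$, where $\iota$ is a trivialization of the fiber of $E$ at $\infty$ and
\[
	\varphi\in H^0\bigl(\PP^1,\ad^+E\otimes\cO(\infty)\bigr),\qquad (z^{-1}\varphi)(\infty)=s\ \text{ with respect to }\iota.
\]
The polynomial $f_i(\varphi)$ has the shape of the right side of \eqref{eq:F}, which defines functions $F_{ij}$ on $\M$.
The torus $T$ acts on $\M$ by changing $\iota$, and $c\in\C^*$ acts by rescaling $\PP^1$ and replacing $\varphi(z)$ by $c\,\varphi(z/c)$.

\begin{lemma}\label{lem:smooth}
The stack $\M$ is a smooth Deligne--Mumford stack of pure dimension $2d$.
\end{lemma}
\begin{proof}
As for ordinary Higgs bundles \cite{BR}, the infinitesimal automorphisms, deformations and obstructions of a triple lie in the hypercohomology groups $\mathbb H^0,\mathbb H^1,\mathbb H^2$ of the complex
\[
	[\ \cdot\ ,\varphi]\colon\ \ad E\otimes\cO(-\infty)\longrightarrow\ad^+E .
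\]
The lattices $\p$ and $\p^+$ are annihilators of each other for $\operatorname{Res}(\ ,\ )\,dz/z$.
Hence the two terms are Serre dual, the complex is self-dual up to sign, and $\mathbb H^2\cong(\mathbb H^0)^*$.

Let $\xi\in\mathbb H^0$.
The functions $f_i(\xi)$ are regular on $\PP^1$ and vanish at $\infty$, so $\xi$ is generically nilpotent.
It also commutes with $\varphi$, which is generically regular semisimple.
Therefore $\xi=0$, and $\M$ is smooth of dimension $\dim\mathbb H^1=2\chi(\ad^+E)$.
By connectedness we may compute this Euler characteristic for $E_{y_0}$.
There \eqref{eq:pplus} gives $H^0=\n$ and $H^1=\g/H$, so $\chi=d$.
\end{proof}

Let $\M_y\subset\M$ be the locus where $E\cong E_y$, and put
\[
	c(y)=\#\{\alpha\in\Phi\mid\alpha(y)>1,\ \alpha(y)\notin\Z\}.
\]

\begin{lemma}\label{lem:strata}
The stratum $\M_y$ has codimension $c(y)$.
The stratum $\M_{y_0}$ is open and isomorphic to $T^*X$, compatibly with the functions $F_{ij}$ and with the actions of $T\times\C^*$.
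\end{lemma}
\begin{proof}
A Higgs field on $E_y$ is an element of $\p_y^+\cap z\g[z^{-1}]$.
Its coefficient of $z$ ranges over the Hessenberg space
$H_y=\ft\oplus\bigoplus_{\alpha(y)>-1}\g_\alpha$,
and the remaining terms range over $\p_y^+\cap\g[z^{-1}]$. Hence
\[
	\M_y=\Bigl[\bigl(\{g\in G\mid\Ad(g^{-1})s\in H_y\}\times(\p_y^+\cap\g[z^{-1}])\bigr)\big/\Gamma_y\Bigr].
\]
The first factor is a $B$-bundle over a regular semisimple Hessenberg variety.
By \cite{DMPS} its dimension is $\dim H_y=r+|\Phi|-\#\{\alpha\mid\alpha(y)\ge1\}$. Moreover
\[
	\dim\Gamma_y-\dim(\p_y^+\cap\g[z^{-1}])=r+\#\{\alpha\mid\alpha(y)\in\Z_{\ge0}\}.
\]
Since $\#\{\alpha\mid\alpha(y)\ge1\}=c(y)+\#\{\alpha\mid\alpha(y)\in\Z_{<0}\}$, we find
\[
	\dim\M_y=|\Phi|-c(y)-\#\{\alpha\mid\alpha(y)\in\Z\}=2d-c(y).
\]

As $\p\supset z\g[[z]]$, we have $H^1(\ad E_{y_0})=0$, so $\M_{y_0}$ is open.
On $E_{y_0}$ the Higgs fields are the elements $x+z\sigma$ of Section~2, and $\Gamma_{y_0}=P\ltimes\exp(z^{-1}\fz)$.
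By \eqref{eq:gauge} the quotient is $T^*X$.
The compatibilities follow from the definitions.
\end{proof}

\section{The codimension of the boundary}
Put $\Phi_y=\{\alpha\mid\alpha(y)\in\Z\}$.
For $y$ in the orbit of $y_0$, this closed subsystem is $W$-conjugate to $\Phi_{y_0}$.
The Dynkin diagram of $\Phi_{y_0}$ is the part of the extended diagram formed by the affine node and the nodes of the Levi factor of $P$.
We regard $\mathrm B_2$ as $\mathrm C_2$.

\begin{lemma}\label{lem:twoways}
If $G$ is not of type $\mathrm C$, every $\gamma\in\Phi_{y_0}$ is the sum of two roots outside $\Phi_{y_0}$ in at least two ways, disregarding the order of the summands.
\end{lemma}
\begin{proof}
Let $\Phi'\ne\Phi$ be the irreducible component of $\Phi_{y_0}$ containing $\gamma$.
In a decomposition of $\gamma$ into two roots, either both lie in $\Phi'$ or both lie outside $\Phi_{y_0}$.
So we must compare the numbers of decompositions in $\Phi$ and in $\Phi'$.

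A long root has $h^\vee-2$ decompositions, where $h^\vee$ is the dual Coxeter number.
The inclusions $\mathrm A_{n-1}\subset\mathrm A_n$, $\mathrm D_n\subset\mathrm B_n$ and $\mathrm A_2\subset\mathrm G_2$ occur as $\Phi'\subset\Phi$ only when $G/P$ is exceptional.
For the other connected subdiagrams of the extended diagrams we have:
\[
\begin{array}{c|cccccccc}
\Phi&\mathrm A_n&\mathrm B_n&\mathrm D_n&\mathrm E_6&\mathrm E_7&\mathrm E_8&\mathrm F_4&\mathrm G_2\\ \hline
h^\vee(\Phi)&n+1&2n-1&2n-2&12&18&30&9&4\\
h^\vee(\Phi')\le&n-1&2n-3&2n-4&8&12&18&7&2
\end{array}
\]
The difference is always at least two.

A short root has $2n-2$ decompositions in $\mathrm B_n$, and then $\Phi'=\mathrm B_k$ with $k<n$ contains $2k-2$ of them.
In $\mathrm F_4$ it has $10$, of which $\Phi'$ contains at most $6$, the value for $\mathrm B_4$.
In $\mathrm G_2$ it has $3$, and $\Phi'=\mathrm A_1$ contains none.
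\end{proof}

\begin{lemma}\label{lem:two}
If $y\ne y_0$ is a dominant point of $(W\ltimes Q^\vee)y_0$, then $c(y)\ge2$.
\end{lemma}
\begin{proof}
The closed fundamental alcove meets the orbit only in $y_0$, so $\theta(y)>1$.

Suppose first that $G$ is not of type C, and that $c(y)\le1$.
If some root had an integer value at least $2$ at $y$, each of the two decompositions in Lemma~\ref{lem:twoways} would contain a root counted by $c(y)$, and these two roots would be different.
So there is no such root, and $\theta$ is the only root with value greater than $1$.

Let $\Phi_1=\{\beta\in\Phi\mid\beta(\theta^\vee)=1\}$.
If $\beta\in\Phi_1$, then $\theta-\beta\in\Phi_1$.
Both have value at most $1$, and the values add up to $\theta(y)>1$. Hence
\[
	0<\beta(y)\le1\quad(\beta\in\Phi_1),\qquad 1<\theta(y)<2 .
\]
The set $\Phi_1$ spans $\ft^*$, because $\Phi\setminus\pm\Phi_1$ is a proper closed subsystem.
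So a root $\alpha$ orthogonal to $\theta$ is not orthogonal to all of $\Phi_1$.
It is therefore a difference of two elements of $\Phi_1$, and $|\alpha(y)|<1$.
Now apply the affine reflection to get $y'=y-(\theta(y)-1)\theta^\vee$. Then
\[
	\theta(y')=2-\theta(y),\qquad\beta(y')=1-(\theta-\beta)(y),\qquad\alpha(y')=\alpha(y).
\]
All roots have absolute value less than $1$ at $y'$.
The dominant $W$-conjugate of $y'$ thus lies in the fundamental alcove, and so equals $y_0$.
This contradicts $\theta(y_0)=1$.

In type $\mathrm C_n$ the positive roots are $e_i\pm e_j$ and $2e_i$, and $Q^\vee=\Z^n$.
The point $y_0$ has $k$ coordinates equal to $\frac12$, with $1\le k<n$, and its other coordinates lie in $[0,\frac12)$.
Write $y=(y_1\ge\dots\ge y_n\ge0)$. Then $y_1>\frac12$, and exactly $k$ coordinates lie in $\frac12+\Z$; call them special.
If all the others are less than $\frac12$, then $y_1\ge\frac32$ is special, and $e_1\pm e_j$ are counted by $c(y)$ for any nonspecial $y_j$.
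Otherwise choose a nonspecial $y_j>\frac12$.
The root $e_i+e_j$ is counted for each special $y_i$, so we may assume $k=1$, and we need one more root.
If $y_j\notin\Z$, take $2e_j$.
If $y_j\in\Z$, take $e_j+e_l$ with $y_l\notin\frac12\Z$; such an $l$ exists because $G/P\ne\PP^{2n-1}$.
\end{proof}

\begin{proposition}\label{prop:extend}
Restriction to $T^*X$ is an isomorphism $\cO(\M)\cong S$.
\end{proposition}
\begin{proof}
The stack $\M$ is smooth, and the complement of $T^*X$ has codimension at least two by Lemmas~\ref{lem:strata} and~\ref{lem:two}.
\end{proof}

\section{The torus weights of symmetric tensors}
Put $u=z^{-1}$.
Since $\ad s$ is invertible on $\ft^\perp$, successive approximation gives the following, over any $\C$-algebra:
an element of $s+u\g[[u]]$ is conjugate into $s+u\ft[[u]]$ by an element of $G[[u]]$ congruent to $1$ modulo $u$, and the conjugating element is unique up to $\ker(T[[u]]\to T)$.

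\begin{proposition}\label{prop:invariant}
Every element of $S$ is $T$-invariant.
\end{proposition}
\begin{proof}
Let $\lambda\in Q^\vee$, viewed as a cocharacter of $T$.
Given a family of triples $(E,\iota,\varphi)$ over an affine base, choose a frame $e$ of $E$ on the formal disc at $\infty$ which extends $\iota$ and in which $u\varphi\in s+u\ft[[u]]$.
By Beauville--Laszlo gluing, there is a bundle $E'$ which agrees with $E$ away from $\infty$ and has $e\cdot\lambda(u)$ as a frame on the disc.
Let $\iota'$ be the value of this frame at $u=0$.
The expression of $\varphi$ is the same in both frames, so $(E',\iota',\varphi)$ is again a family in $\M$.
It does not depend on $e$, because $T$ is commutative.
We obtain an automorphism $\tau_\lambda$ of $\M$, with inverse $\tau_{-\lambda}$, which commutes with $T$.

The action of $c\in\C^*$ replaces $u$ by $cu$, and $\lambda(cu)=\lambda(u)\lambda(c)$. Hence
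\[
	c\circ\tau_\lambda=\lambda(c)^{\pm1}\circ\tau_\lambda\circ c,
\]
where the sign depends only on conventions.
Let $f\in S=\cO(\M)$ be nonzero, of degree $k$ and $T$-weight $\chi$.
Then $f\circ\tau_\lambda$ is a nonzero element of $S$ of degree $k\mp\langle\chi,\lambda\rangle$.
This number must be nonnegative for every $\lambda$, so $\chi=0$.
\end{proof}

\section{Finiteness over the shifted invariants}
Write $\cO_K=\C[[\varepsilon]]$ and $K=\C((\varepsilon))$.
The next lemma adapts the usual proof of properness of the Hitchin map; compare \cite{Fal,Ngo}.

\begin{lemma}\label{lem:arc}
Let $m\in T^*X(K)$ satisfy $F_{ij}(m)\in\cO_K$ for all $i,j$.
After replacing $\varepsilon$ by a root, there is $t\in T(K)$ such that $t\cdot m$ extends to a point of $\M(\cO_K)$.
\end{lemma}
\begin{proof}
Represent $m$ by the trivial $G$-bundle on $\PP^1_K$, with its standard reduction to $P$ at $0$ and the field $\varphi=x+z\sigma$.
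We first extend these data over the generic point of the special fiber of $\PP^1_{\cO_K}$.
The completed local ring there is $k[[\varepsilon]]$, with $k=\C(z)$.

The Kostant section \cite{Kos} gives $\kappa\in\g(k[[\varepsilon]])$ with the same invariants as $\varphi$.
It is regular semisimple modulo $\varepsilon$, since its discriminant is a polynomial in $z$ whose leading coefficient is the discriminant of $s$.
Its centralizer $J$ is therefore a torus, split by $k'[[\varepsilon]]$ for a finite Galois extension $k'/k$, say with group $\Gamma$.
The elements conjugating $\kappa$ to $\varphi$ form a $J$-torsor over $k((\varepsilon))$.
By Hensel's lemma $H^1(\Gamma,J(k'[[\varepsilon]]))=H^1(k,J)$, and this vanishes because $k$ is a $C_1$ field \cite[Chapter X, \S7]{Ser}.
So the valuation gives an injection
\[
	H^1\bigl(k((\varepsilon)),J\bigr)\hookrightarrow H^1\bigl(\Gamma,X_*(J)\bigr).
\]
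Taking an $N$th root of $\varepsilon$ multiplies the image of a class by $N$.
With $N=|\Gamma|$ our torsor becomes trivial.
Since $G(K(z))$ is dense in $G(k((\varepsilon)))$, we then find $g\in G(K(z))$ with $\Ad(g^{-1})\varphi\in\g(k[[\varepsilon]])$.

Using $g$ as a transition function, we extend the $G$-bundle and $\varphi$ to the complement of finitely many closed points of $\PP^1_{\cO_K}$.
A torsor under a reductive group extends across closed points of a regular two-dimensional scheme \cite[Theorem 6.13]{CTS}, and $\varphi$ then extends by normality.
The reduction to $P$ at $0$ extends because $G/P$ is proper.
The preimage of $P$ in $G[[z]]$ is contained in $\bP$, so we obtain a $\bP$-bundle over $\cO_K$, and the closed condition that $\varphi$ lie in \eqref{eq:pplus} persists.
Finally, $(z^{-1}\varphi)(\infty)$ has the same invariants as $s$.
The trivializations carrying it to $s$ form a $T$-torsor over $\cO_K$, which has a section.
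Over $K$ this section differs from the original trivialization by an element of $T(K)$.
\end{proof}

\begin{proposition}\label{prop:finite}
The algebra $S$ is the integral closure of $R$ in $\C(T^*X)$. In particular it is a finite $R$-module.
\end{proposition}
\begin{proof}
Let $f\in S$, and suppose that the affine morphism $\Spec R[f]\to\Spec R$ is not finite.
Then it is not proper.
Hence some $K$-point of $\Spec R[f]$ does not extend to $\cO_K$, although its image in $\Spec R$ does.
This point may be chosen in any dense open subset, so after a finite extension of $K$ it lifts to $m\in T^*X(K)$.
Thus $F_{ij}(m)\in\cO_K$ for all $i,j$, while $f(m)\notin\cO_K$.
But Propositions~\ref{prop:extend} and~\ref{prop:invariant} and Lemma~\ref{lem:arc} give $f(m)=f(t\cdot m)\in\cO_K$, a contradiction.
Conversely, a rational function integral over $R$ is regular, since $T^*X$ is normal.
\end{proof}

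\begin{lemma}\label{lem:dimension}
The algebra $R$ has Krull dimension $d$, and every nonempty fiber of $T^*X\to\Spec R$ has pure dimension $d$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:commute} gives $\dim R\le d$, so it suffices to show that the fibers have dimension at most $d$.
By homogeneity and semicontinuity we need only treat the fiber where all $F_{ij}$ vanish.
At a point of this fiber, $u\mapsto s+u\Ad(g)x$ maps the affine line into the conjugacy class $G/T$ of $s$, and such a map lifts to $G$.
So the corresponding triple is isomorphic, over $\PP^1\setminus\{0\}$, to the trivial bundle with the field $zs$.
The fiber is therefore contained in the image of the gluing map to $\M$ from
\[
	\Sigma=\{g\bP\in G((z))/\bP\mid\Ad(g^{-1})(zs)\in\p^+\}.
\]

We bound $\Sigma$ on each of the countably many $G[[z]]$-orbits, as in \cite{GKM}.
Rescaling $z$ contracts such an orbit onto a flag variety of $G$.
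The intersection with $\Sigma$ is closed in the orbit and is stable under this rescaling and under $T$, so each of its components contains a $T$-fixed point.
Let $\bP_y$ be the stabilizer of that point, where $y\in(W\ltimes Q^\vee)y_0$.
The tangent space of the orbit there is the sum of the $\g_\alpha z^m$ with $m\ge0$ and $\alpha(y)+m<0$.
A vector $\xi$ tangent to $\Sigma$ satisfies $z[s,\xi]\in\p_y^+$, so it involves only summands with $-1<\alpha(y)+m<0$.
There is one such summand for each root with $\alpha(y)$ negative and not an integer, hence $d$ in all.
\end{proof}

\section{Main theorem}
\begin{theorem}\label{thm:main}
Let $s\in\ft$ be any regular element, and let $X\subset G/P$ be the largest proper Hessenberg variety of $s$, of dimension $d$.
If $G/P$ is not exceptional, the following hold.
\begin{enumerate}
\item The algebra $S=H^0(X,\Sym TX)$ is the integral closure in $\C(T^*X)$ of the algebra generated by the functions $F_{ij}$ of \eqref{eq:F}.
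It is finitely generated of Krull dimension $d$ and Poisson commutative, and $T$ acts trivially on it.
In particular $TX$ is not big.
\item The nonempty fibers of $\pi\colon T^*X\to\Spec S$ have pure dimension $d$.
A very general fiber $Z$ is irreducible and Lagrangian, and has a smooth $T$-invariant morphism to an abelian variety $A$ of dimension $d-r$, with $\C(A)=\C(Z)^T$.
The Hamiltonian vector fields of elements of $S$ map to translation-invariant vector fields on $A$.
\item The group $\Aut^0(X)$ is the image of $T$.
\item If $P=B$, then $S$ is the polynomial ring on the $F_{ij}$ with $(i,j)\ne(r,d_r-1)$.
Their degrees are the heights of the roots in $\Phi^+\setminus\{\theta\}$.
\end{enumerate}
If $G/P$ is exceptional, then $X$ is finite or $TX$ is big.
\end{theorem}
\begin{proof}
(1) Functions algebraic over a Poisson commutative subalgebra commute with one another.
So this follows from Lemmas~\ref{lem:commute} and~\ref{lem:dimension} and Propositions~\ref{prop:invariant} and~\ref{prop:finite}.
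Bigness of $TX$ would require $\dim S=2d$.

(2) The first claim follows from Lemma~\ref{lem:dimension}.
By (1), the fraction field of $S$ is algebraically closed in $\C(T^*X)$, so general fibers are irreducible.
The map $\pi$ and the symplectic form extend to $\M$, and the form stays nondegenerate, since the boundary has codimension at least two.
Over a very general point $a$, the extended map is smooth along its fiber $\bar Z$, and $Z=\bar Z\cap T^*X$ is dense in $\bar Z$.

Since $T$ acts on $X$ with finite generic stabilizer, a basis of $\ft\subset S$ is algebraically independent.
Complete it to $d$ elements of $S$ which are local coordinates at $a$.
Their Hamiltonian vector fields form a $T$-invariant frame of the tangent bundle of $\bar Z$, which is thus Lagrangian.
Let $\omega_1,\dots,\omega_{d-r}$ be the members of the dual frame which vanish on the $T$-orbits.
They descend to rational one-forms on a smooth projective model $V$ of $\C(Z)^T$.

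By Lemma~\ref{lem:arc}, every formal arc in $V$ whose generic point lies in a suitable dense open subset lifts to $\bar Z$ after a ramified base change.
A rational one-form with a pole would have a pole on some such arc, so the $\omega_i$ are regular on $V$.
Hence the Albanese map of $V$ is generically finite onto its image.
Let $A$ be the normalization of this image in $\C(V)$.
A rational map from a smooth variety to an abelian variety is regular, so by normality we get a morphism $\bar Z\to A$.
It is surjective, again by lifting arcs.

Take a small analytic slice through any point of $\bar Z$, transverse to the $T$-orbit.
The $\omega_i$ are pulled back from the Albanese variety and form a coframe on the slice.
So the slice maps injectively to $A$, and this map is an open embedding because $A$ is normal of the same dimension.
Thus $\bar Z\to A$ is smooth, and $A$ is a projective manifold whose cotangent bundle is trivialized by the $\omega_i$.
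It is therefore an abelian variety.
The $\omega_i$ take constant values on the Hamiltonian vector field of any element of $S$, which gives the last claim.

(3) Since $X$ has an affine paving \cite{DMPS}, $H^1(X,\cO_X)=0$ and $\Aut^0(X)$ is a linear group.
By (1) it acts trivially on $S$, so it preserves $Z$.
Every morphism from a connected linear group to $A$ is constant.
Hence the Hamiltonian vector field of any $v\in H^0(X,TX)$ is tangent to the $T$-orbits in very general fibers.
This means that $v$ is algebraically dependent on the moment map $\mu\colon T^*X\to\ft^*$, say $\Psi(\mu,v)=0$ for a nonzero polynomial $\Psi$.
On a general cotangent space $T_p^*X$, both $v$ and $\mu$ are linear and $\mu$ is onto.
So $v=\langle\mu,t_p\rangle$ there for some $t_p\in\ft$.
The relation $\Psi$ leaves only finitely many possibilities for $t_p$, so $t_p$ is constant and $v\in\ft$.

(4) Let $(e,2\rho^\vee,e')$ be a principal triple with $e\in\n$.
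Choose a basis $v_1,\dots,v_r$ of the centralizer of $e'$ with $[\rho^\vee,v_i]=(1-d_i)v_i$.
By \cite{Kos} we may take the basic invariants so that $f_i(e+\sum_jb_jv_j)=b_i$; this does not change $R$.
We have $d_r-1=\hgt\theta$ and $d_i<d_r$ for $i<r$, so $v_i\in H$ for $i<r$.

For any choice of $f_r$, the map $\nabla f_r$ is $T$-equivariant of degree $\hgt\theta$, so it sends $\n$ into $\g_\theta$.
Hence $F_{r,d_r-1}=(\nabla f_r(x),\sigma)=0$ on $T^*X$.
There remain $\sum_i(d_i-1)-1=d$ generators of $R$, and they are algebraically independent by Lemma~\ref{lem:dimension}.
Their degrees are as stated, because the number of positive roots of height $j$ is the number of $i$ with $d_i>j$.

To prove $S=R$, we construct a section of $\M\to\Spec R$.
Let $a_i(z)\in R[z]$ be the right side of \eqref{eq:F}, and put $\varphi=e+\sum_ia_i(z)v_i$.
Each $a_i$ is divisible by $z$, and $a_r$ by $z^2$, so $\varphi$ lies in \eqref{eq:pplus}. Moreover
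\[
	\Ad(z^{\rho^\vee})\varphi=z\Bigl(e+\sum_iu^{d_i}a_i(z)v_i\Bigr).
\]
The expression in parentheses is a polynomial in $u$, whose constant term is a fixed element of $\g$ conjugate to $s$.
As in Section~5, there is $\gamma\in G(R[[u]])$ such that $\Ad(\gamma^{-1})$ carries it into $s+u\ft[[u]]$.
Conjugation by $z^{\rho^\vee}$ is an automorphism of the loop group, so $g=z^{-\rho^\vee}\gamma z^{\rho^\vee}$ lies in $G(R((u)))$, and
\[
	\Ad(g^{-1})\varphi\in z\bigl(s+u\ft[[u]]\bigr).
\]
Gluing the trivial bundles on $\PP^1\setminus\{\infty\}$ and on the disc at $\infty$ by $g$ gives the section.
It induces an $R$-algebra map $S=\cO(\M)\to R$.
The kernel is an ideal of the domain $S$ which meets $R$ in zero, and $S$ is integral over $R$.
So the kernel vanishes and $S=R$.

Finally, let $G/P$ be exceptional.
If $\n$ is abelian, then $X$ is finite.
For $\Fl(k,k+1;\C^n)$ and $\mathrm{OG}(n,2n+1)$ we have $d=r$, and $T$ acts with finite kernel, so $X$ is toric.
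For $\PP^{2n-1}$ it is a smooth quadric.
For $Q^5$ it is a threefold with six fixed points, and $-K_X=\cO_X(2)$ by adjunction.
By the classification of del Pezzo threefolds \cite[Chapter 3]{IP}, the only ones of Euler characteristic six are $\Fl(\C^3)$ and the blowup of $\PP^3$ at a point.
So in each case $X$ is toric or a flag variety.
Such varieties have big tangent bundle \cite{Hsi,BL}.
\end{proof}

\begin{remark}
For $P=B$, the only exceptional types are $\mathrm A_1$ and $\mathrm A_2$, where $X$ consists of two points or is the permutohedral surface.
For adjoint varieties one must also exclude type C.
In types B, D, E, F, and G, with $\mathrm B_2$ omitted, Theorem~\ref{thm:main} therefore applies to all regular semisimple hyperplane sections of the adjoint variety, which are Fano manifolds of Picard number one.
For these two kinds of divisors, part (3) is due to \cite{BEHLLMS}.

For general $P$ we have identified $S$ as an integral closure, but we have not shown that it is a polynomial ring.
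The proof of (4) uses a section through a regular nilpotent element, and $\n$ contains such an element only when $P=B$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BKV} D.~Baraglia, M.~Kamgarpour, and R.~Varma, \emph{Complete integrability of the parahoric Hitchin system}, Int. Math. Res. Not. (2019).
\bibitem{BEHLV} A.~Beauville, A.~Etesse, A.~H\"oring, J.~Liu, and C.~Voisin, \emph{Symmetric tensors on the intersection of two quadrics and Lagrangian fibration}, Moduli \textbf{1} (2024).
\bibitem{BL} A.~Beauville and J.~Liu, \emph{The algebra of symmetric tensors on smooth projective varieties}, preprint (2023).
\bibitem{BBMY} R.~Bezrukavnikov, P.~Boixeda Alvarez, M.~McBreen, and Z.~Yun, \emph{Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers}, Pure Appl. Math. Q. \textbf{21} (2025).
\bibitem{BR} I.~Biswas and S.~Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. \textbf{49} (1994), 219--231.
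\bibitem{BC} P.~Brosnan and T.~Y. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. \textbf{329} (2018), 955--1001.
\bibitem{BEHLLMS} P.~Brosnan, L.~Escobar, J.~Hong, D.~Lee, E.~Lee, A.~Mellit, and E.~Sommers, \emph{Automorphisms and deformations of regular semisimple Hessenberg varieties}, arXiv:2405.18313.
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.
\bibitem{DMPS} F.~De Mari, C.~Procesi, and M.~A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.
\bibitem{Fal} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.
\bibitem{GKM} M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory \textbf{10} (2006), 130--146.
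\bibitem{Hei} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. \textbf{347} (2010), 499--528.
\bibitem{HNY} J.~Heinloth, B.~C. Ng\^o, and Z.~Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. \textbf{177} (2013), 241--310.
\bibitem{Hit87} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987), 91--114.
\bibitem{Hsi} J.-C. Hsiao, \emph{A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings}, J. Algebra Appl. \textbf{14} (2015).
\bibitem{IP} V.~A. Iskovskikh and Yu.~G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
\bibitem{Kos} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.
\bibitem{MSZ} M.~Masuda, T.~Sato, and H.~Zeng, \emph{Global vector fields and the automorphism group of regular semisimple Hessenberg varieties}, arXiv:2611.04130.
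\bibitem{MF} A.~S. Mishchenko and A.~T. Fomenko, \emph{Euler equations on finite-dimensional Lie groups}, Math. USSR-Izv. \textbf{12} (1978), 371--389.
\bibitem{Ngo} B.~C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 1--169.
\bibitem{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\end{thebibliography}

\end{document}
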